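\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Ent}{\mathscr{E}}
\newcommand{\Hol}{\mathscr{H}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\LieAlg}{\operatorname{Lie}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{\sc Entire Functions on Lie Groups\\ via Complex Translations}
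\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Heins proved that the Fr\'echet algebra $\Ent(G)$ of entire functions on a connected
Lie group $G$ is isomorphic to the algebra $\Hol(G_\C)$ of holomorphic functions on
its universal complexification. We give a short proof. Entire functions can be
translated in complex directions, and these translations generate a
finite-dimensional complex Lie group. The universal property of $G_\C$, applied to
this group, produces the holomorphic extension. The argument needs no covering
groups, no continuation along paths and no description of $G_\C$. It also
characterizes entire functions without any growth condition.
\end{abstract}

\textbf{MSC classification:} 22E30, 30H50, 30B40

\tableofcontents

\section{Lie-Taylor Formulas for Words}
\label{sec:Words}

Entire functions on Lie groups were defined by Heins, Roth and Waldmann \cite{HRW} in
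their construction of convergent star products. Heins identified them with the
holomorphic functions on the universal complexification, first in special cases
\cite{HeinsThesis} and then for all connected groups \cite{Heins}. This note gives a
simpler proof of the general theorem. It uses no result of these papers, and only
textbook facts are quoted. Remark~\ref{rem:Earlier} compares it with the earlier
arguments and records the ideas borrowed from them.

Let $G$ be a connected real Lie group of dimension $d \ge 1$, with unit $\one$ and Lie
algebra $\g$. (For the trivial group there is nothing to prove.) Fix a basis
$b_1, \dots, b_d$ of $\g$, and let $\|\cdot\|$ be the associated maximum norm on
$\g_\C = \g \otimes_\R \C$. For a complex manifold $M$, we write $\Hol(M)$ for the
Fr\'echet algebra of holomorphic functions, with the seminorms
$\|\Phi\|_K = \max_K |\Phi|$ for compact $K \subseteq M$. By the \emph{identity
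principle} we mean that a holomorphic function on a convex open neighbourhood of
$0 \in \C^N$ is determined by its values at the real points.

The universal complexification of Hochschild \cite{Hochschild} is a morphism
$\eta \colon G \to G_\C$ into a complex Lie group with the following property. Each
Lie group morphism $\theta$ from $G$ to a complex Lie group factors as
$\theta = \theta_\C \circ \eta$ for exactly one holomorphic morphism $\theta_\C$. We
need to know nothing else about $G_\C$. For any such $\theta$, we denote by
$\theta_*$ the complex linear extension of its tangent map to $\g_\C$.

For $\xi \in \g$, let
$(\Lie_\xi \phi)(g) = \frac{d}{dt}\big|_{t=0}\, \phi(g \exp t\xi)$, and extend
$\xi \mapsto \Lie_\xi$ complex linearly to $\g_\C$. For smooth $\phi$ and
$\xi_1, \dots, \xi_n \in \g$, differentiating from right to left gives
\begin{equation}
    \label{eq:Derivatives}
    \partial_{t_1}^{k_1} \cdots \partial_{t_n}^{k_n} \Big|_{t=0}
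    \phi\bigl(g \exp(t_1\xi_1) \cdots \exp(t_n\xi_n)\bigr)
    =
    \bigl(\Lie_{\xi_1}^{k_1} \cdots \Lie_{\xi_n}^{k_n} \phi\bigr)(g).
\end{equation}
We abbreviate $\Lie_\alpha = \Lie_{b_{\alpha_1}} \cdots \Lie_{b_{\alpha_k}}$ for
$\alpha \in \{1, \dots, d\}^k$.

\begin{definition}[Entire functions, {\cite[Def.~4.10]{HRW}}]
    The space $\Ent(G)$ consists of the real-analytic functions
    $\phi \colon G \to \C$ for which
    \[
        q_r(\phi)
        =
        \sum_{k=0}^\infty \frac{r^k}{k!}
        \sum_{\alpha \in \{1, \dots, d\}^k}
        \bigl|(\Lie_\alpha \phi)(\one)\bigr|
    \]
    is finite for all $r \ge 0$. It is topologized by the seminorms $q_r$.
\end{definition}

We trade this growth condition for a qualitative one. A \emph{word} is a tuple
$w = (\xi_1, \dots, \xi_n)$ of elements of a Lie algebra, its \emph{letters}. We put
\[
    \exp w = \exp \xi_1 \cdots \exp \xi_n,
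    \qquad \text{and} \qquad
    |w| = \|\xi_1\| + \dots + \|\xi_n\|
    \quad \text{if } w \in \g_\C^n.
\]
As $G$ is connected, each of its elements is $\exp w$ for some word $w$ with letters
in $\g$. We call such words \emph{real}.

\begin{definition}[Functions entire on words]
    Let $\W(G)$ be the vector space of all functions $\phi \colon G \to \C$ such
    that, for every $n$, the map $\g^n \ni w \mapsto \phi(\exp w)$ extends to a
    holomorphic function on $\g_\C^n$. These extensions are unique, and we denote all
    of them by $\hat\phi$.
\end{definition}

\begin{proposition}[Lie-Taylor formula for words]
    \label{prop:Taylor}
    Every $\phi \in \Ent(G)$ belongs to $\W(G)$, and
    $|\hat\phi(w)| \le q_{|w|}(\phi)$ for all $n$ and all $w \in \g_\C^n$.
\end{proposition}

\begin{proof}
    The function $w \mapsto \phi(\exp w)$ is real-analytic on $\g^n$. By
    \eqref{eq:Derivatives}, its Taylor series at $0$, grouped by the degree in each
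    letter, is
    \[
        \sum_{k_1, \dots, k_n \ge 0}
        \frac{\bigl(\Lie_{\xi_1}^{k_1} \cdots \Lie_{\xi_n}^{k_n} \phi\bigr)(\one)}
        {k_1! \cdots k_n!}.
    \]
    The terms are polynomials on $\g_\C^n$. Expanding the letters in the basis, we
    bound a term with $k_1 + \dots + k_n = k$ by
    \[
        \frac{\|\xi_1\|^{k_1} \cdots \|\xi_n\|^{k_n}}{k_1! \cdots k_n!}
        \sum_{\alpha \in \{1, \dots, d\}^k} \bigl|(\Lie_\alpha \phi)(\one)\bigr|.
    \]
    By the multinomial theorem, these bounds add up to $q_{|w|}(\phi)$. So the series
    converges locally uniformly on $\g_\C^n$. Its sum equals $\phi(\exp w)$ for real
    $w$ near $0$, and then for all real $w$ by real-analyticity.
\end{proof}

As in \cite{Heins}, the main theorem has a restriction half and an extension half.

\begin{theorem}[Restriction]
    \label{thm:Restriction}
    Let $\theta \colon G \to L$ be a morphism into a connected complex Lie group such
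    that $\theta_* \colon \g_\C \to \LieAlg(L)$ is surjective. Then
    $\theta^* \Phi = \Phi \circ \theta$ defines a linear injection
    $\theta^* \colon \Hol(L) \to \Ent(G)$ that is a homeomorphism onto its image.
    This applies to $\theta = \eta$, and to $\theta = \id$ if $G$ is itself a complex
    Lie group.
\end{theorem}

\begin{theorem}[Extension]
    \label{thm:Extension}
    For every $\phi \in \W(G)$, in particular for every $\phi \in \Ent(G)$, there is
    exactly one $\Phi \in \Hol(G_\C)$ with $\eta^* \Phi = \phi$. For all
    $\xi_1, \dots, \xi_n \in \g_\C$ it satisfies
    \begin{equation}
        \label{eq:SameDerivatives}
        \eta^* \bigl(\Lie_{\eta_*\xi_1} \cdots \Lie_{\eta_*\xi_n} \Phi\bigr)
        =
        \Lie_{\xi_1} \cdots \Lie_{\xi_n} \phi.
    \end{equation}
\end{theorem}

The idea behind Theorem~\ref{thm:Extension} is to treat $\phi$ like a matrix
coefficient. We have $\phi(g) = (R_g \phi)(\one)$, where
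$(R_g \phi)(x) = \phi(xg)$. If $R$ were a finite-dimensional representation, the
universal property would extend it to $G_\C$, and $\phi$ along with it. The space
$\W(G)$ may well have infinite dimension, but we will see that $R$ still takes its
values in a finite-dimensional complex Lie group of operators. This is enough.

Granting the two halves, which are proved in Sections~\ref{sec:Extension}
and~\ref{sec:Restriction}, we obtain the theorem of Heins. The equality with $\W(G)$
is an addition to his statement.

\begin{theorem}[Entire vs.\ Holomorphic]
    \label{thm:Main}
    For every connected Lie group $G$, the pullback
    $\eta^* \colon \Hol(G_\C) \to \Ent(G)$ is an isomorphism of Fr\'echet algebras.
    Moreover, $\Ent(G) = \W(G)$.
\end{theorem}

\begin{proof}
    Proposition~\ref{prop:Taylor}, Theorem~\ref{thm:Extension} and
    Theorem~\ref{thm:Restriction} give, in this order,
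    \[
        \Ent(G) \subseteq \W(G) \subseteq \eta^* \Hol(G_\C) \subseteq \Ent(G).
    \]
    So the three spaces agree, and $\eta^*$ is a linear homeomorphism onto $\Ent(G)$
    by Theorem~\ref{thm:Restriction}. It respects pointwise products.
\end{proof}

\section{Extension: Complex Translations}
\label{sec:Extension}

We use two standard facts. The first is the Campbell--Hausdorff formula
\cite[Ch.~II, \S7 and Ch.~III, \S6]{Bourbaki}. In a finite-dimensional complex Lie
algebra, the series of Lie polynomials
$\xi * \zeta = \xi + \zeta + \frac12 [\xi, \zeta] + \cdots$ converges to a holomorphic
map near $(0,0)$. It is respected by Lie algebra morphisms, and
$\exp \xi \exp \zeta = \exp(\xi * \zeta)$ holds in $G$ for small $\xi, \zeta \in \g$.
The second says that a Lie group structure can be prescribed near the unit.

\begin{lemma}[Local description of Lie groups,
    {\cite[Ch.~III, \S1.9, Prop.~18]{Bourbaki}}]
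    \label{lem:Local}
    Let $H$ be a group, and let $U \subseteq H$ be a subset carrying the structure of
    a complex manifold. Let $V = V^{-1}$ be an open subset of $U$ that contains the
    unit and generates $H$. If $(x,y) \mapsto xy^{-1}$ maps $V \times V$
    holomorphically into $U$, then $H$ has the structure of a complex Lie group with
    $V$ as an open submanifold.
\end{lemma}

In the general form of this statement, $V$ need not generate $H$, and one asks instead
that each conjugation $x \mapsto hxh^{-1}$ be holomorphic near the unit. Here this is
automatic: for $h \in V$ it follows from the hypothesis on $xy^{-1}$, and every
element of $H$ is a product of elements of $V$.

Write $\W = \W(G)$. Translating a function in $\W$ amounts to appending a letter to a
word, so complex translations can be defined without any estimate.

\begin{lemma}[Complex translations]
    \label{lem:Translations}
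    The functions in $\W$ are real-analytic, and $\W$ is stable under all $\Lie_\xi$.
    Thus $\h = \{\Lie_\xi|_{\W} : \xi \in \g_\C\}$ is a complex Lie algebra of
    operators of dimension at most $d$. For $X \in \h$, the pointwise convergent
    series $e^X \phi = \sum_k X^k \phi / k!$ defines an operator on $\W$, and the
    following hold.
    \begin{enumerate}
        \item[(i)] $e^{\Lie_\xi} = R_{\exp \xi}$ for $\xi \in \g$.
        \item[(ii)] $(e^{X_1} \cdots e^{X_n} \phi)(g)$ is holomorphic in
        $(X_1, \dots, X_n) \in \h^n$, for all $\phi \in \W$ and $g \in G$.
        \item[(iii)] $e^{sX} e^{tX} = e^{(s+t)X}$ for all $X \in \h$ and
        $s, t \in \R$.
        \item[(iv)] $e^X e^Y = e^{X * Y}$ for all $X, Y$ in a neighbourhood of
        $0 \in \h$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Let $\phi \in \W$, and write $g = \exp v$ with a real word $v$. For $\xi \in \g$
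    we have $\phi(g \exp \xi) = \hat\phi(v, \xi)$, so $\phi$ is real-analytic at $g$.
    By \eqref{eq:Derivatives}, the expansion of the entire function
    $\hat\phi(v, \cdot)$ into homogeneous polynomials is
    \[
        \hat\phi(v, \xi)
        =
        \sum_{k=0}^\infty \frac{1}{k!} \bigl(\Lie_\xi^k \phi\bigr)(\exp v),
        \qquad \xi \in \g_\C.
    \]
    This proves convergence and (i). It also shows that
    \[
        (e^{\Lie_\xi} \phi)(\exp v) = \hat\phi(v, \xi)
        \qquad \text{and} \qquad
        (\Lie_\xi \phi)(\exp v) = \partial_z\big|_{z=0}\, \hat\phi(v, z\xi).
    \]
    Both right-hand sides extend holomorphically to complex words $v$. Hence
    $\Lie_\xi \phi$ and $\psi = e^{\Lie_\xi} \phi$ lie in $\W$, and
    $\hat\psi = \hat\phi(\cdot, \xi)$. By iteration,
    \begin{equation}
        \label{eq:Append}
        \bigl(e^{\Lie_{\xi_1}} \cdots e^{\Lie_{\xi_n}} \phi\bigr)(\exp v)
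        =
        \hat\phi(v, \xi_1, \dots, \xi_n).
    \end{equation}
    Composing with a linear section of $\g_\C \to \h$ gives (ii).

    By (i), the identities
    \[
        e^{s\Lie_\xi} e^{t\Lie_\xi} = e^{(s+t)\Lie_\xi}
        \qquad \text{and} \qquad
        e^{\Lie_\xi} e^{\Lie_\zeta} = e^{\Lie_{\xi * \zeta}}
    \]
    hold for real $\xi$ and for small real $\xi, \zeta$, respectively. Applied to
    $\phi$ and evaluated at $g$, all four expressions are holomorphic in $\xi, \zeta$
    by \eqref{eq:Append}. By the identity principle, the first identity holds on all
    of $\g_\C$, and the second on a ball about $0$ that does not depend on $\phi$ or
    $g$. Since $\g_\C \to \h$ is an open morphism of Lie algebras, (iii) and (iv)
    follow.
\end{proof}

By (iii), each $e^X$ is invertible with inverse $e^{-X}$. Let $H$ be the group of
operators on $\W$ generated by all $e^X$ with $X \in \h$.

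\begin{proposition}[The translation group]
    \label{prop:Group}
    The group $H$ is a complex Lie group in which $X \mapsto e^X$ is a biholomorphic
    map from a neighbourhood of $0 \in \h$ onto a neighbourhood of the unit.
\end{proposition}

\begin{proof}
    For $\phi \in \W$ and $g \in G$, the holomorphic function
    $X \mapsto (e^X \phi)(g)$ has differential $X \mapsto (X\phi)(g)$ at $0$. These
    linear forms span $\h^*$, because an operator $X$ on which they all vanish is
    zero. Choose $\dim \h$ of the functions whose differentials form a basis. By the
    inverse function theorem they separate the points of an open ball $B$ about $0$.
    So $X \mapsto e^X$ is injective on $B$, and we use it to transport the complex
    structure of $B$ to $U = e^B$.

    Choose an open ball $B' \subseteq B$ about $0$ on which (iv) holds and such that
    $*$ maps $B' \times B'$ holomorphically into $B$. Put $V = e^{B'}$. By (iii) we
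    have $V = V^{-1}$ and $e^X = (e^{X/n})^n$, so $V$ generates $H$. By (iv) we have
    $e^X (e^Y)^{-1} = e^{X * (-Y)}$ for $X, Y \in B'$. Thus Lemma~\ref{lem:Local}
    applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Extension}]
    Since $G$ is generated by $\exp \g$, part (i) of Lemma~\ref{lem:Translations}
    shows that $R$ is a group homomorphism $G \to H$. In exponential coordinates near
    the units it is the linear map $\xi \mapsto \Lie_\xi$, so it is a morphism of Lie
    groups. The universal property gives a holomorphic morphism
    $R_\C \colon G_\C \to H$ with $R_\C \circ \eta = R$. For $\phi \in \W$, define
    \begin{equation}
        \label{eq:Extension}
        \Phi(z) = \bigl(R_\C(z) \phi\bigr)(\one),
        \qquad z \in G_\C.
    \end{equation}
    Then $\Phi(\eta(g)) = (R_g \phi)(\one) = \phi(g)$. The function
    $h \mapsto (h\phi)(\one)$ is holomorphic on $H$: in the chart $X \mapsto e^X h$
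    around $h$ it reads $X \mapsto (e^X (h\phi))(\one)$, and (ii) applies to
    $h\phi \in \W$. Hence $\Phi$ is holomorphic.

    Uniqueness is the injectivity in Theorem~\ref{thm:Restriction}, whose proof does
    not use this section. Finally, every $\Psi \in \Hol(G_\C)$ satisfies
    $\eta^*(\Lie_{\eta_*\xi} \Psi) = \Lie_\xi (\eta^* \Psi)$. This is the chain rule
    for real $\xi$, and both sides are complex linear in $\xi$. As
    $\Lie_{\eta_*\xi} \Psi$ is again holomorphic, iteration gives
    \eqref{eq:SameDerivatives}.
\end{proof}

\begin{remark}[Earlier arguments]
    \label{rem:Earlier}
    The proof in \cite{Heins} lifts $\phi$ to the universal covering group and
    extends it to a germ on the simply connected complex group with Lie algebra
    $\g_\C$. It then propagates the finiteness of the seminorms from point to point,
    continues the germ along paths, and applies the monodromy theorem. A last step
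    descends to $G_\C$, using its construction as a quotient.

    A second route goes through the entire vectors of a representation, studied by
    Goodman \cite{Goodman} and Penney \cite{Penney} and, in infinite dimensions, by
    Niestijl \cite[Sec.~3]{Niestijl}. From this theory we take the idea of
    exponentiating $\g_\C$ and carrying the Campbell--Hausdorff formula over to
    complex arguments. There one controls the exponentials by seminorm estimates and
    integrates them to the simply connected complex group, so a descent is again
    needed to reach $G_\C$. Driver and Gross \cite{DriverGross}, who recover square
    integrable holomorphic functions from their left-invariant derivatives, also work
    on the simply connected group.

    In the present proof, \eqref{eq:Append} replaces the estimates for translations.
    Proposition~\ref{prop:Group} replaces the covering groups, the monodromy argument
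    and the descent. It is the classical construction of the Lie group generated by a
    Lie algebra of matrices, carried out for operators on $\W$. In particular, it
    plays no role whether $\eta$ is injective or even locally injective.
\end{remark}

\section{Restriction: A Two-Sided Estimate}
\label{sec:Restriction}

We first check that $\eta$ meets the hypotheses of Theorem~\ref{thm:Restriction}. This
is well known, and it follows directly from the universal property.

\begin{lemma}[Generation of $G_\C$]
    \label{lem:Generation}
    The group $G_\C$ is connected, and $\eta_* \colon \g_\C \to \LieAlg(G_\C)$ is
    surjective.
\end{lemma}

\begin{proof}
    Let $\iota \colon L \to G_\C$ be the connected complex integral subgroup with Lie
    algebra $\eta_* \g_\C$, see \cite[Ch.~III, \S6.2]{Bourbaki}. As $G$ is connected,
    $\eta = \iota \circ \theta$ for a morphism $\theta \colon G \to L$. Then
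    $\iota \circ \theta_\C \circ \eta = \eta$, and uniqueness in the universal
    property forces $\iota \circ \theta_\C = \id$. So $\iota$ and its tangent map are
    surjective.
\end{proof}

The upper bound in \eqref{eq:TwoSided} below is the Cauchy estimate of
\cite[Sec.~3]{Heins}, and we prove it by the same method. The lower bound comes from
Proposition~\ref{prop:Taylor}. It gives injectivity and the continuity of the inverse
at once.

\begin{proof}[Proof of Theorem~\ref{thm:Restriction}]
    Apply $\theta_*$ to words letter by letter. For $s > 0$, let $K_s \subseteq L$ be
    the closure of the set of all $\exp \theta_* w$, where $w$ is a word with any
    number of letters from $\g_\C$ and $|w| \le s$.

    The sets $K_s$ are compact. Indeed, choose a left-invariant Riemannian metric on
    $L$ in which each $\theta_* \xi$ has length at most $\|\xi\|$. Following one
    letter at a time, we join the unit to $\exp \theta_* w$ by a path of length at
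    most $|w|$. Left-invariant metrics are complete, so their closed balls are
    compact by the Hopf--Rinow theorem.

    Conversely, $K_1$ is a neighbourhood of the unit because $\theta_*$ is
    surjective, and $K_1^n \subseteq K_n$. As $L$ is connected, the interiors of the
    $K_n$ cover $L$. So the seminorms $\|\cdot\|_{K_s}$ define the topology of
    $\Hol(L)$. It now suffices to prove, for $\Phi \in \Hol(L)$ and the real-analytic
    function $\phi = \theta^* \Phi$, that
    \begin{equation}
        \label{eq:TwoSided}
        \|\Phi\|_{K_r} \le q_r(\phi) \le 2\, \|\Phi\|_{K_{6dr}}
        \qquad \text{for all } r > 0.
    \end{equation}

    The function $w \mapsto \Phi(\exp \theta_* w)$ is holomorphic on $\g_\C^n$ and
    equals $\phi(\exp w)$ for real $w$. Hence $\phi \in \W(G)$ and
    $\hat\phi(w) = \Phi(\exp \theta_* w)$. For $\alpha \in \{1, \dots, d\}^k$ with
    $k \ge 1$, formula \eqref{eq:Derivatives} gives
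    \[
        (\Lie_\alpha \phi)(\one)
        =
        \partial_{z_1} \cdots \partial_{z_k} \big|_{z=0}\,
        \hat\phi(z_1 b_{\alpha_1}, \dots, z_k b_{\alpha_k}).
    \]
    On the polydisk $|z_j| \le s/k$, the word on the right satisfies $|w| \le s$. So
    Cauchy's inequality yields
    $|(\Lie_\alpha \phi)(\one)| \le (k/s)^k \|\Phi\|_{K_s}$. There are $d^k$ indices
    $\alpha$, and $k^k / k! \le 3^k$. With $s = 6dr$ we obtain
    \[
        q_r(\phi)
        \le
        \sum_{k=0}^\infty \Bigl(\frac{3dr}{s}\Bigr)^k \|\Phi\|_{K_s}
        =
        2\, \|\Phi\|_{K_s}.
    \]
    This is the upper bound, and it shows that $\phi \in \Ent(G)$. Now
    Proposition~\ref{prop:Taylor} gives
    $|\Phi(\exp \theta_* w)| = |\hat\phi(w)| \le q_r(\phi)$ whenever $|w| \le r$,
    which is the lower bound.

    The hypotheses hold for $\theta = \eta$ by Lemma~\ref{lem:Generation}, and they
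    are evident for the identity map of a connected complex Lie group.
\end{proof}

\section{The Circle and the Affine Group}
\label{sec:Examples}

The first example shows what the translation group looks like in the simplest case.

\begin{example}[Circle group]
    Let $G = \mathrm{U}(1)$, with $\g = \R$ and $\exp t = e^{it}$. Put
    $f(t) = \phi(e^{it})$. Then $\phi(\exp w) = f(t_1 + \dots + t_n)$ for
    $w = (t_1, \dots, t_n)$, so $\W(G)$ is the space of $2\pi$-periodic entire
    functions $f$ on $\C$. The complex translations are the shifts
    $f \mapsto f(\cdot + z)$, and such a shift is the identity exactly when
    $z \in 2\pi\Z$. Hence $H = \C / 2\pi\Z \cong \C^\times$, and
    \eqref{eq:Extension} reads $\Phi(e^{iz}) = f(z)$.
\end{example}

The second shows that words with one letter do not suffice in the definition of
$\W(G)$, even when the exponential map is a diffeomorphism.

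\begin{example}[Affine group]
    Let $G$ be the group of matrices
    $g(s,u) = \bigl(\begin{smallmatrix} e^s & u \\ 0 & 1 \end{smallmatrix}\bigr)$
    with $s, u \in \R$. Its exponential map sends
    $\xi = \bigl(\begin{smallmatrix} x & y \\ 0 & 0 \end{smallmatrix}\bigr)$ to
    $g\bigl(x, y(e^x - 1)/x\bigr)$. The real-analytic function
    \[
        \phi\bigl(g(s,u)\bigr) = \frac{us}{e^s - 1}
    \]
    satisfies $\phi(\exp \xi) = y$, which is entire in $\xi$. On a product of two
    exponentials, however, we find $\phi\bigl(g(0,1)\, g(t,0)\bigr) = t/(e^t - 1)$,
    which has a pole at $t = 2\pi i$. So $\phi \notin \W(G)$, and $\phi$ is not
    entire by Proposition~\ref{prop:Taylor}.
\end{example}

\end{document}
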